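\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Sharp bounds in the cone conjecture for Calabi-Yau pairs
in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\H{\mathbf{H}}
\def\F{\mathbf{F}}
\def\qed{\ QED }
\def\Aut{\operatorname{Aut}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}
\def\disc{\operatorname{disc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

The cone conjecture of Morrison and Kawamata predicts that the nef
effective cone of a Calabi-Yau variety is assembled from copies of one
rational polyhedral cone, moved around by automorphisms. Totaro extended
the conjecture to klt Calabi-Yau pairs $(X,\Delta)$ and proved it in
dimension 2 \cite[Theorem 4.1]{Totaro}, building on the case of K3
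surfaces \cite{Sterk}. There are now versions of his theorem for
fibrations of relative dimension 2 \cite{MS}, for finite quotients of
products \cite{Gachet}, for Enriques surfaces in all characteristics
\cite{BMS}, and for very general generalized pairs \cite{LSX}. Xu has
proved the conjecture for rationally connected pairs, assuming the
existence of good minimal models \cite{Xu}. These results do not estimate
the size of a fundamental domain.

In this paper we determine the size of the fundamental domain in Totaro's
theorem. Let $\sigma$ be the least number of rational simplicial cones
that make up a fundamental domain. Let $\rho\geq 3$ be the Picard number
of $X$, and let $Y$ be the minimal resolution, of Picard number $r$. Our
main result, Theorem \ref{main}, is summarized by the following table,
which covers all klt Calabi-Yau pairs of dimension 2 with $\rho\geq 3$.
\begin{center}
\begin{tabular}{ll}
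$Y$ is K3 or abelian, $X$ has Picard discriminant $d$:
 & $\sigma=d^{(\rho-1)/2+o(1)}$\\
$Y$ is Enriques, or rational with $\kappa(-K_Y)=0$: & $\sigma=O(1)$\\
$Y$ is rational with $\kappa(-K_Y)=1$:
 & $\sigma=r^{O(r)}\,m^{\rho-1-n}$\\
$Y$ is rational with $\kappa(-K_Y)=2$: & $\sigma\leq r^{O(r)}$
\end{tabular}
\end{center}
Here $m$ and $n$ are the multiplicity and the number of components of the
multiple fiber of the anticanonical elliptic fibration. The implied
constants are absolute. In particular, the estimates do not involve the
coefficients of $\Delta$. The estimates in $d$ and $m$ are two-sided, and
examples show that the factor $r^{O(r)}$ is needed.

We also bound the classes that span a convex fundamental domain. For
fixed $r$, the Dirichlet domain of an ample class $H$ is spanned by
classes whose degree is polynomial in $H^2$ and in $d$ or $m$
(Theorem \ref{degree}). It follows that the pairs in the second line of
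the table have only finitely many nef cones, up to isomorphism
(Corollary \ref{cor}). We have not computed the constants or optimized
the exponent in Theorem \ref{degree}, and we prove nothing in higher
dimensions.

The closest earlier work concerns smooth K3 surfaces. There the Torelli
theorem and the Weyl group reduce the problem to an arithmetic group, for
which one has Siegel's volume formula and the polynomial reduction theory
of Li and Margulis \cite{LM}. Shimada gave an algorithm and effective
bounds for certain K3 surfaces \cite{Shimada1, Shimada2}. The substance of
our results lies in the rational and singular cases, where the nef cone
need not be a Weyl chamber. For singular K3 surfaces, a random walk takes
the place of the Weyl group.

\section{The size of a fundamental domain}
\label{size}

This section fixes the notation and gives two examples. Surfaces are
normal and projective over $\C$. A {\it klt Calabi-Yau pair }is a klt pair
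$(X,\Delta)$ with $\Delta$ an effective $\R$-divisor and
$K_X+\Delta\equiv 0$. A {\it negative curve }is an irreducible curve with
negative self-intersection. Let $A^e(X)\subset N^1(X)$ be the cone of nef
effective classes, and let $\Gamma$ be the image of $\Aut(X,\Delta)$ in
$GL(N^1(X))$.

We use the following results of Totaro
\cite[Theorem 4.1, Lemmas 2.2 and 3.1]{Totaro}. If $H$ is an ample
rational class with trivial stabilizer in $\Gamma$, then the {\it
Dirichlet domain}
$$D_H=\{x\text{ nef}: x\cdot H\leq x\cdot \gamma H
\text{ for all }\gamma\in\Gamma\}$$
is a rational polyhedral fundamental domain for $\Gamma$ on $A^e(X)$.
Also, every nef effective divisor on $X$ is semi-ample.

Define $\sigma=\sigma(X,\Delta)$ to be the least number of
$\rho$-dimensional rational simplicial cones $\tau_1,\ldots,\tau_\sigma$
such that the cones $\gamma\tau_i$, indexed by the pairs $(\gamma,i)$,
have disjoint interiors and union $A^e(X)$. Totaro's theorem implies that
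$\sigma$ is finite, and that $\sigma=1$ for $\rho\leq 2$. We assume that
$\rho\geq 3$ unless we say otherwise.

Let $(Y,\Delta_Y)$ be the crepant pullback of $(X,\Delta)$ to the minimal
resolution. It is again a klt Calabi-Yau pair. Since $\rho\geq 3$, the
surface $Y$ is K3, abelian, Enriques or rational
\cite[section 4]{Totaro}. We distinguish four types of pairs.

(1) {\it K3 type}: $Y$ is a K3 or abelian surface. Let $d$ be the absolute
value of the discriminant of the lattice of Cartier classes in $N^1(X)$.

(2) {\it Enriques type}: $Y$ is Enriques, or $Y$ is rational and $-K_Y$
has Iitaka dimension 0.

(3) {\it Halphen type}: $Y$ is rational and $-K_Y$ has Iitaka dimension 1.
As we recall in section \ref{rational}, $-K_Y$ then defines a genus one
fibration $X\to\P^1$ with at most one multiple fiber. Let $m$ be the
multiplicity of that fiber and $n$ its number of irreducible components on
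$X$. If there is no multiple fiber, put $m=n=1$.

(4) {\it Fano type}: $Y$ is rational and $-K_Y$ is big.

{\bf Example. }There are pairs of Fano type with
$\sigma\geq r^{(1/2-o(1))r}$. Let $s$ and $f$ be the two rulings of
$\P^1\times\P^1$. Let $X$ be the blow-up at $k=r-2\geq 5$ general points
of a curve of class $s$. Write $C$ for the proper transform of that curve
and $E_1,\ldots,E_k$ for the exceptional curves. Then $-K_X=C+s+2f$, and
$-K_X-(1-\epsilon)C$ is nef and big for small $\epsilon>0$. So $X$ has a
klt Calabi-Yau boundary. An automorphism preserves $C$, the only curve
with $C^2<-2$, and permutes the $E_i$, the only $(-1)$-curves meeting $C$.
As the points are general, $\Gamma$ is trivial.

Near the ray of $f$, the nef cone is given by
$0\leq x\cdot E_i\leq x\cdot f$. Therefore the cones $\tau_i$ containing
$f$ project to simplices that cover the cube $[0,1]^k$. By Hadamard's
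inequality, a simplex in the cube has volume at most $k^{k/2}/k!$. Hence
$\sigma\geq k!/k^{k/2}$.

{\bf Example. }For pairs of Fano type, $\sigma$ cannot be bounded in terms
of $\rho$ in place of $r$. Take a general cubic surface with a triangle of
lines, and let $U$ be the complement of the triangle. Blow up a vertex,
then a node of the boundary on the exceptional curve, and from then on the
intersection of the last two exceptional curves. After $k$ steps we have a
surface $Y$ with exceptional curves $E_1,\ldots,E_k$, where $E_j^2=-3$ for
$j\leq k-2$ and $E_{k-1}^2=-2$. The anticanonical cycle $Y-U$ is the
support of an ample divisor, so $-K_Y$ is big and $Y$ has a klt Calabi-Yau
boundary. Contract $E_1,\ldots,E_{k-1}$ to get a pair $(X,\Delta)$ with
$\rho=8$.

Projection from the three vertices gives three involutions of $U$. Under
the group they generate, each $E_j$ is equivalent to a side of the
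triangle (see \cite{CL}). Transporting a line that meets that side gives a
$(-1)$-curve on $Y$ meeting the boundary once, on $E_j$. If $E_j^2=-3$,
contracting this curve turns $E_1,\ldots,E_{k-1}$ into chains of curves of
self-intersection at most $-2$. So its image in $X$ is negative. Thus the
nef cone of $X$ has at least $k-2$ facets. Since $\Gamma$ is a finite
subgroup of $GL(8,\Z)$, the number $\sigma$ tends to infinity with $k$.

\section{Hyperbolic geometry}
\label{hyperbolic}

We show that $\sigma$ is comparable to a hyperbolic volume, and that the
degrees in a Dirichlet domain are controlled by a diameter. The use of a
net in the thick part to compare complexity with volume is a standard
idea; see Gelander \cite{Gelander}.

In this section, $Y\to X$ may be either the minimal resolution or the
terminal model of $(X,\Delta)$, and $r=\rho(Y)$. In both cases
$\Aut(X,\Delta)$ acts on $Y$. Fix $b\geq 2$ such that $C^2\geq -b$ for all
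curves $C$ on $Y$. The word ``bounded'' and the symbols $\ll$, $\asymp$,
$O(\ )$ refer in this section to constants depending only on $r$ and $b$.

Let $S\subset N^1(Y)$ be the lattice of divisor classes. We identify
$N^1(X)$ with the orthogonal complement of the exceptional curves. Since
$X$ has rational singularities, $L=S\cap N^1(X)$ is the lattice of Cartier
classes on $X$. Let $\H$ be the hyperbolic space of classes $x$ in the
positive cone of $N^1(X)$ with $x^2=1$, so that
$\cosh\dist(x,y)=x\cdot y$. Let $Q\subset\H$ be the set of nef classes. It
is bounded by a locally finite set of {\it walls }$C^{\perp}\cap\H$, for
non-exceptional negative curves $C$ on $Y$.

The cone $A^e(X)$ is the union of the cone over $Q$ and the rational
isotropic nef rays. Indeed, it contains no irrational isotropic ray by
Totaro's theorem. Conversely, nef integral classes on $Y$ are effective:
this is standard for K3, abelian and Enriques surfaces, and is
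\cite[Lemma 4.2]{Totaro} for rational surfaces.

Each $x\in\H$ gives a Euclidean norm on $N^1(Y)$, by
$\|w\|_x^2=2(x\cdot w)^2-w^2$. We have
$$|v\cdot w|\leq \|v\|_x\|w\|_x\qquad\text{and}\qquad
\|w\|_y\leq\exp(\dist(x,y))\,\|w\|_x.$$
In particular $v\cdot w\leq 2(x\cdot v)(x\cdot w)$ for $v,w$ in the closed
positive cone. For each of these norms, $S$ and $L$ have covolume
$|\disc S|^{1/2}$ and $|\disc L|^{1/2}$.

A {\it cusp }is a primitive isotropic vector $e\in S$ in the closed
positive cone. Put $\eta=1/(2b)$. Define $U_e\subset\overline{U}_e\subset\H$
by the conditions $x\cdot e<\eta$ and $x\cdot e\leq\eta$. The {\it thick
part }of $Q$ is
$$T=Q-\bigcup_e U_e.$$
We give $T/\Gamma$ the metric induced from $\H/\Gamma$.

\begin{lemma}
\label{cusp}
The sets $\overline{U}_e$ are disjoint. If $\overline{U}_e$ meets $Q$,
then $e$ is a nef class in $L$, and the only walls $C^{\perp}$ meeting
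$\overline{U}_e$ have $C\cdot e=0$. The set $T$ is nonempty and connected.
For every ample $H\in L$, the point $H/\sqrt{H^2}$ is within distance
$\log H^2$ of $T$.
\end{lemma}

{\bf Proof. }Distinct cusps satisfy
$1\leq e\cdot e'\leq 2(x\cdot e)(x\cdot e')$, which gives the first
statement. Let $x\in\overline{U}_e$, and let $C$ be a curve with
$x\cdot C=0$. The Cauchy-Schwarz inequality in $x^{\perp}$ gives
$|C\cdot e|\leq\sqrt{b}\,(x\cdot e)<1$, so $C\cdot e=0$. Applied to the
exceptional curves, this shows that $e\in L$. If $C$ is a negative curve
with $C\cdot e\neq 0$, it shows that $x\cdot C$ has constant sign on the
horoball $\overline{U}_e$, namely the sign of $C\cdot e$. So $e$ is nef if
the horoball meets $Q$.

Pushing points of $Q\cap U_e$ away from $e$ to the horosphere therefore
defines a retraction of $Q$ onto $T$. It moves $H/\sqrt{H^2}$ by at most
$\log H^2$, because $H\cdot e\geq 1$. \qed

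For a nef cusp $e\in L$, the affine space
$\{y\in N^1(X): y\cdot e=1\}/\R e$ is Euclidean, with $|v|^2=-v^2$. If
$y\cdot e>0$, write $\bar y$ for the image of $y/(y\cdot e)$ in this
space. Then
\begin{equation}
\label{horo}
\frac{2\,y\cdot z}{(y\cdot e)(z\cdot e)}=\frac{y^2}{(y\cdot e)^2}
+\frac{z^2}{(z\cdot e)^2}+|\bar y-\bar z|^2.
\end{equation}
Let $\Omega_e$ be the convex set defined by $\bar y\cdot C\geq 0$ for the
negative curves $C$ with $C\cdot e=0$. By Lemma \ref{cusp}, it is the
image of $Q$, and also of $Q\cap\partial U_e\subset T$.

\begin{lemma}
\label{thick}
Let $x\in T$.

(1) Every nonzero $w\in S$ has $\|w\|_x\geq\eta$.

(2) For $R\geq 1$, at most $\exp(O(R))$ elements of $\Gamma$ move $x$ by
distance at most $R$. The same holds for the isometries of $S$ that
preserve $\H$ and act trivially on $S^*/S$.

(3) The set $Q\cap B(x,1/2)$ contains a ball of radius $\gg 1$. It also
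contains a point $H/\sqrt{H^2}$, where $H\in L$ is ample, has trivial
stabilizer in $\Gamma$, and satisfies $H^2\ll|\disc S|$.

(4) We have $-K_Y\cdot x\leq 8b$. Also, $-K_Y\cdot h\leq 4h^2$ for every
ample class $h\in S$.
\end{lemma}

{\bf Proof. }(1) We have $\|w\|_x^2\geq|w^2|$. For isotropic $w$, use the
definition of $T$.

(2) If $g$ acts trivially on $S^*/S$, then $g-1$ maps $S^*$ to $S$, so it
is an element of $S\otimes S$. If $\dist(x,gx)\leq R$, this element has
norm $\ll\exp(R)$. By (1) and Minkowski reduction, the nonzero vectors of
$S\otimes S$ have norm $\gg 1$. That proves the second statement. The
first follows, because a subgroup of index at most 66 in $\Aut(X,\Delta)$
acts trivially on $S^*/S$. Indeed, $S$ is unimodular if $p_g(Y)=0$.
Otherwise we take the subgroup acting trivially on $H^{2,0}(Y)$, hence on
the transcendental lattice \cite[Chapter 15]{Huybrechts}.

(3) Let $v_1,\ldots,v_k$ be the orthogonal projections to $N^1(X)$ of the
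curves whose walls meet $B(x,1/2)$. They have bounded norm. They lie in
$j^{-1}L$, where $j\leq b^r$ is the absolute value of the determinant of
the intersection matrix of the exceptional curves. Their convex hull does
not contain 0, since they are positive on an ample class.

The point of this convex hull nearest to 0 lies in a simplex spanned by
linearly independent vectors $v_i$. Its norm is at least the covolume of
the lattice they span, divided by the covolume of the lattice spanned by
their differences. By (1) and Minkowski's theorem, this ratio is $\gg 1$.
So there is a $u\in N^1(X)$ with $\|u\|_x=1$ and $u\cdot v_i\gg 1$ for all
$i$. For a small constant $t$, a Euclidean ball of radius $\gg 1$ about
$x+tu$ lies in the cone over $Q\cap B(x,1/2)$.

By (1) and Minkowski's second theorem, $L$ has a basis of vectors of norm
$\ll|\disc L|^{1/2}\ll|\disc S|^{1/2}$. By (2), the points of our ball
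with nontrivial stabilizer lie in a bounded number of hyperplanes.
Dilating the ball by a factor $O(|\disc S|^{1/2})$, we find a point
$H\in L$ in its interior and outside these hyperplanes.

(4) We use the theorem of Miyaoka and Mori \cite{MM}: if $A\subset Y$ is a
smooth curve with $K_Y\cdot A<0$ and $y$ is a nef real class, then every
point of $A$ lies on a rational curve $C$ with
$y\cdot C\leq 4(y\cdot A)/(-K_Y\cdot A)$. Taking $y=h$ and $A$ a multiple
of $h$ gives the second statement. If $-K_Y\cdot x>8b$, take $y=x$ and let
$A$ be a very general very ample curve in a direction close to $x$. We get
a curve $C$ through a very general point with $x\cdot C<\eta$. Then
$0\leq C^2\leq(x\cdot C)^2<1$. So $C$ is isotropic, which contradicts
$x\in T$. \qed

\begin{lemma}
\label{volume}
Let $N$ be the largest size of a subset of $T/\Gamma$ whose points are at
distance at least 1 from each other. Then
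$\sigma\asymp N\asymp\vol(Q/\Gamma)$.
\end{lemma}

{\bf Proof. }Geodesic simplices in $\H$ have bounded volume, since
$\dim\H\geq 2$. So $\vol(Q/\Gamma)\ll\sigma$. Parts (2) and (3) of Lemma
\ref{thick} give $N\ll\vol(Q/\Gamma)$. It remains to show that
$\sigma\ll N$.

Let $x_1,\ldots,x_N\in T$ represent a largest subset. Choose rational
classes $p_i$ close to $x_i$, and let $\mathcal{P}$ be the union of their
$\Gamma$-orbits. Let $\psi$ be the minimum of the linear functions
$x\cdot p$ for $p\in\mathcal{P}$ and $3(x\cdot e)/\eta$ for the nef cusps
$e\in L$. This minimum is locally finite on $\H$. As $\cosh 1<2$, we have
$\psi\leq 2$ on $T$, and hence $\psi<3$ on $Q$. Let $V_p$ and $V_e$ be the
cones over the subsets of $Q$ where the corresponding function attains the
minimum.

For $p=\gamma p_i$, the set $V_p\cap\H$ lies within bounded distance of
$\gamma x_i\in T$. Consider a somewhat larger ball around $\gamma x_i$. By
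Lemma \ref{thick} and the separation of the points $x_i$, only a bounded
number of walls meet it, and only a bounded number of our linear functions
are anywhere on it less than or equal to $x\cdot p$. By convexity, $V_p$
is a rational polyhedral cone with a bounded number of faces. The cones
$V_p$ and their faces form a $\Gamma$-invariant fan. Let $\Sigma$ be its
barycentric subdivision, where the barycenter of a cone is the sum of its
primitive generators. Then $\Sigma$ has $O(N)$ orbits of cones.

The cone $V_e$ lies over $U_e$ and is stable under adding positive
multiples of $e$. If we subtract multiples of $e$ from a point of $V_e$,
it stays nef until it reaches the horosphere, by Lemma \ref{cusp}. Before
that, it leaves $V_e$ through some $V_p$. Since $p\cdot e>0$, every point
of $V_e$ is uniquely of the form $y+te$, with $t\geq 0$ and $y$ in one of
the faces $V_p\cap V_e$. We adjoin to $\Sigma$ the simplicial cones
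$\tau+\R_{\geq 0}e$, for the cones $\tau\in\Sigma$ contained in $V_e$. A
nonzero $\tau$ lies in at most one $V_e$, so there are still $O(N)$ orbits
of $\rho$-dimensional cones.

This family of cones is locally finite over $\H$. Therefore its
$\rho$-dimensional members cover $A^e(X)$, and they have disjoint
interiors. An element of $\Gamma$ that preserves one of them fixes each of
its generators, and so is the identity. Choosing one cone from each orbit
gives $\sigma\ll N$. \qed

\begin{lemma}
\label{dirichlet}
Suppose that $T/\Gamma$ has diameter at most $\log B$. Let $H\in L$ be
ample with trivial stabilizer. Call a quantity polynomially bounded if it
is at most $(bB\,|\disc S|\,H^2)^A$, with $A$ depending only on $r$. Then
$D_H$ is spanned by classes $z\in L$ with $H\cdot z$ polynomially bounded.
Also, $\Gamma$ is generated by elements $\gamma$ with $H\cdot\gamma H$
polynomially bounded.
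\end{lemma}

{\bf Proof. }Put $h=H/\sqrt{H^2}$. Nonzero vectors $w\in S$ have
$\|w\|_h\geq 1/\sqrt{H^2}$. So $S$ has a basis of polynomially bounded
norm, and the number of vectors of polynomially bounded norm is
polynomially bounded. By Lemma \ref{cusp}, there is a polynomially bounded
$B_1$ such that every $y\in T$ has $y\cdot\gamma H\leq B_1$ for some
$\gamma\in\Gamma$.

Let $e\in L$ be a nef cusp, with stabilizer $\Gamma_e$. We first show that
$\Omega_e/\Gamma_e$ has polynomially bounded diameter. For
$y\in Q\cap\partial U_e$, choose $\gamma_y$ with
$y\cdot\gamma_yH\leq B_1$. Then, using (\ref{horo}) for the second
inequality,
\begin{equation}
\label{near}
1\leq\gamma_yH\cdot e\leq B_1\qquad\text{and}\qquad
|\bar y-\overline{\gamma_yH}|^2\leq 2B_1/\eta.
\end{equation}
The first inequality leaves a polynomially bounded number of possibilities
for $\gamma_y^{-1}e$, that is, for the coset $\Gamma_e\gamma_y$. So
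$\Omega_e/\Gamma_e$ is covered by a polynomially bounded number of balls
of polynomially bounded radius. It is connected, and the claim follows.

Now let $x\in\H$ lie in the relative interior of a facet of $D_H$. The
facet is contained in $w^{\perp}$, where $w$ is a negative curve $C$ or a
class $\gamma H-H$. In the first case, put $\gamma=1$. We claim that there
is a point $y\in\H$ with $y\cdot H$ and $y\cdot\gamma H$ polynomially
bounded, and with $y\cdot C=0$ in the first case. If $x\in T$, take $y=x$.

Otherwise $x\in U_e$ for some $e$, and we take the point
$y\in\partial U_e$ with $\bar y=\bar x$. In the first case $C\cdot e=0$,
so $y\cdot C=0$. Let $g$ be 1 or $\gamma$, so that $x\cdot gH$ is minimal
in the orbit. Put $t=gH\cdot e$. By (\ref{horo}),
$$\frac{2\,x\cdot gH}{x\cdot e}=t\left(\frac{1}{(x\cdot e)^2}
+\frac{H^2}{t^2}+|\bar x-\overline{gH}|^2\right).$$
Comparing $g$ with the other elements of $\Gamma_eg$ shows that
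$|\bar x-\overline{gH}|$ is at most the diameter of $\Omega_e/\Gamma_e$.
Comparing $g$ with $\gamma_y$, and using (\ref{near}) and $x\cdot e\leq 1$,
gives $t\leq B_1(1+H^2+2B_1/\eta)$. By (\ref{horo}) again, $y\cdot gH$ is
polynomially bounded, as claimed.

It follows that $\|w\|_h$ and $H\cdot\gamma H$ are polynomially bounded.
The elements $\gamma$ attached to the facets of $D_H$ generate $\Gamma$.
An extremal ray of $D_H$ is cut out in $N^1(Y)$ by some of the equations
$z\cdot w=0$, together with $z\cdot C=0$ for the exceptional curves $C$.
In our basis of $S$, these equations have polynomially bounded integer
coefficients. Cramer's rule gives the required generator $z$. \qed

\section{Pairs of K3 or Enriques type}
\label{k3}

In this section, implied constants are absolute unless indicated. For a
lattice $\Lambda$ of signature $(1,k)$, let $G(\Lambda)$ be the group of
isometries of determinant 1 that preserve the positive cone and act
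trivially on $\Lambda^*/\Lambda$.

\begin{lemma}
\label{torelli}
Let $M$ be a K3 or abelian surface, and let $\Lambda$ be a primitive
sublattice of signature $(1,k)$ in its N\'eron-Severi lattice. Let
$y,y'\in\Lambda_{\R}$ be nef and big, and suppose that every curve
orthogonal to $y$ or $y'$ is orthogonal to $\Lambda$. If $g\in G(\Lambda)$
maps $y$ to $y'$, then $g$ is induced by an automorphism of $M$ acting
trivially on $\Lambda^{\perp}\subset H^2(M,\Z)$.
\end{lemma}

{\bf Proof. }Since $H^2(M,\Z)$ is unimodular, $g$ extends by the identity
on $\Lambda^{\perp}$ to a Hodge isometry of determinant 1. For a suitable
small combination $E$ of the curves orthogonal to $\Lambda$, both $y-E$
and $y'-E=g(y-E)$ are ample. Now apply the Torelli theorem for K3 surfaces
\cite[Chapter 7]{Huybrechts} or abelian surfaces \cite{Shioda}. \qed

In the next two lemmas, $X$ is of K3 type, $Y$ is its minimal resolution,
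and $G=G(L)$. Here $b=2$, $r\leq 20$, and $|\disc S|\asymp d$. The first
lemma is a crude form of Siegel's volume formula.

\begin{lemma}
\label{siegel}
Let $k$ be the number of primes dividing $2d$. Then
$\vol(\H/G)=d^{(\rho-1)/2}\exp(O(k))$.
\end{lemma}

{\bf Proof. }Write $SO$ for the special orthogonal group of $L_{\Q}$. Its
Lie algebra contains the lattice $\mathfrak{g}\cong\wedge^2L$ of skew maps
that send $L^*$ into $L$. Use the invariant volume form normalized by
$\mathfrak{g}$. Since $L$ has covolume $d^{1/2}$, the lattice
$\mathfrak{g}$ has covolume $\asymp d^{(\rho-1)/2}$. So the resulting
measure on $SO(\R)$ is $\asymp d^{-(\rho-1)/2}$ times the standard one.
Let $K_p\subset SO(\Q_p)$ be the group of $g$ with
$(g-1)L_p^*\subset L_p$, and put $K=\prod K_p$. Then $G$ has index at most
2 in $SO(\Q)\cap K$.

Since $\rho\geq 3$, the Tamagawa number of $SO$ is 2, and the spin group
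satisfies strong approximation \cite{PR}. Hence $SO(\Q)SO(\R)K$ is a
subgroup of the adelic group containing the kernel of the spinor norm. The
spinor norm takes all values on $SO(\Q)$ and $SO(\R)$, and all unit values
on $K_p$ for $p\nmid 2d$ \cite[101:8, 92:5]{OMeara}. So this subgroup has
index at most $2^{k+1}$. Thus
$$\vol(\H/G)=d^{(\rho-1)/2}\exp(O(k))\prod_p\vol(K_p)^{-1}.$$
For $p\nmid 2d$, the order of the finite orthogonal group gives
$\vol(K_p)=1+O(p^{-2})$. It remains to show that $\vol(K_p)\asymp 1$ for
every $p$.

Let $W$ be the set of $A\in\mathfrak{g}_p$ with $\det(1-A)$ a unit. Its
measure is at least $\max(1-\rho/p,\,p^{-\dim SO})\gg 1$. The Cayley map
$g=(1+A)(1-A)^{-1}$ embeds $W$ in $K_p$. It multiplies measure by
$|2|_p^{\dim SO}$, since $g^{-1}dg=2(1+A)^{-1}\,dA\,(1-A)^{-1}$. So its
image $W'$ has measure $\asymp 1$.

For odd $p$, the set $W'$ consists of the $g\in K_p$ with $\det(1+g)$ a
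unit. The functions $g\mapsto\det(1+hg)\bmod p$, for $h\in K_p$, span a
space of bounded dimension and have no common zero on $K_p$. So a bounded
number of translates of $W'$ cover $K_p$. For $p=2$, the set $W'$ contains
the subgroup defined by $(g-1)L_2^*\subset 4L_2$, which has index at most
$4^{\rho^2}$. \qed

By Lemma \ref{torelli}, the interior of $Q$ modulo $\Gamma\cap G$ embeds
in $\H/G$. When $X$ is singular, reflections in the walls need not
preserve $L$ \cite[section 3]{Totaro}, so a priori the image could be a
small piece of $\H/G$. The next lemma rules this out. It uses the uniform
spectral gap for congruence quotients, as in \cite{ABSW, LM}. The
observation that a spanning set of nearby walls would bound the
discriminant goes back to Nikulin's work on reflection groups
\cite{Nikulin}.

\begin{lemma}
\label{walk}
Suppose that $d$ is sufficiently large, and let $x\in T$. Then the
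interior points of $Q$ within distance $O(\log d)$ of $x$ map onto more
than half of the volume of $\H/G$.
\end{lemma}

{\bf Proof. }Put $s=(\log d)/(10\rho)$. Each wall has a normal vector
$v\in L$ with $-v^2$ bounded. If the wall passes within $3s$ of a point
$z\in\H$, then $\|v\|_z\ll\exp(3s)$. But the product of the norms of
$\rho$ independent vectors in $L$ is at least $d^{1/2}$. So for large $d$
we have:

(*) For every $z\in\H$, some nonzero $w\in N^1(X)$ is orthogonal to the
normals of all walls within distance $3s$ of $z$.

Call a point of $Q$ {\it deep }if its distance from every wall is at least
$s$. We first find deep points near $x$. By Lemma \ref{thick}, there is an
$x'\in Q\cap B(x,1/2)$ at distance $\gg 1$ from every wall. Take $w$ as in
(*) for $x'$, with sign chosen so that $w\cdot x'\leq 0$. The ray
$x'+\lambda w$, $\lambda\geq 0$, leaves the positive cone. So for any
$0<\epsilon\leq 1$, there is a $\lambda\geq 0$ with
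$z_0=(x'+\lambda w)/\epsilon$ in $\H$. Then
$\cosh\dist(x',z_0)\leq 1/\epsilon$, and $z_0\cdot v=(x'\cdot v)/\epsilon$
for the normals $v$ in (*). Take $\epsilon$ to be a small constant times
$\exp(-s)$. Then $\dist(x,z_0)\leq s+O(1)$, and every point of $B(z_0,1)$
is deep.

Next, start at a deep point $z$ and move distance $s$ in a random
direction. We claim that the new point is deep with probability
$1-O(\exp(-s/4))$. Use standard coordinates with $z=(1,0)$. The new point
is $z_\theta=(\cosh s,\theta\sinh s)$, for $\theta$ in the sphere
$S^{\rho-2}$. A wall at distance $t\geq s$ has unit normal
$v=(\sinh t,\theta_v\cosh t)$, and
$$z_\theta\cdot v=\sinh(t-s)+\sinh s\,\cosh t\,
(1-\langle\theta,\theta_v\rangle).$$
If $z_\theta$ is not deep, then $z_\theta\cdot v<\sinh s$ for some wall
with $t<2s$. It follows that $|\theta-\theta_v|\ll\exp(-s/2)$. Let
$w=(w_0,w_1)$ be as in (*), so that
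$\langle\theta_v,w_1\rangle=w_0\tanh t$. Then $w_1\neq 0$, and we can
assume that $|w_1|=1$. Hence $w_0$ is bounded and
$$|\langle\theta,w_1\rangle-w_0|\ll\exp(-s/2).$$
This zone of the sphere does not depend on the wall, and it has measure
$O(\exp(-s/4))$. That proves the claim.

Give $\H/G$ its probability measure. The group $G$ is a congruence
subgroup, so the spectrum of the Laplacian on functions of mean zero is
bounded below by $3/16$ (\cite{Vigneras} for $\rho=3$ and \cite{BS} for
$\rho\geq 4$; see \cite[section 5]{ABSW}). By the standard estimate for
spherical functions, averaging over spheres of radius $s$ has norm
$\ll\exp(-cs)$ on these functions, for an absolute constant $c>0$.

Start from a uniformly distributed point of $B(z_0,1)$ and take $j$ random
steps of length $s$. Let $f_j$ be the density of the endpoint in $\H/G$.
Lemmas \ref{thick}(2) and \ref{siegel} give $\|f_0\|_2\leq d^{O(1)}$. So
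$\|f_j-1\|_2\leq 1/10$ for a suitable absolute constant $j$ and large $d$.
For this $j$ and large $d$, the endpoint is deep with probability at least
$9/10$. So the set in the statement has measure at least $8/10$. \qed

\begin{theorem}
\label{k3type}
If $(X,\Delta)$ is of K3 type, then $\sigma=d^{(\rho-1)/2}\exp(O(k))$,
where $k$ is the number of primes dividing $2d$. Also, $T/\Gamma$ has
diameter $O(\log 2d)$.
\end{theorem}

{\bf Proof. }An automorphism that acts trivially on $H^{2,0}(Y)$ and
preserves each exceptional curve acts trivially on $L^{\perp}$, hence on
$L^*/L$. So $\Gamma\cap G$ has bounded index in $\Gamma$. By Lemma
\ref{torelli}, $\vol(Q/\Gamma)\ll\vol(\H/G)$. For large $d$, Lemma
\ref{walk} gives the reverse inequality. The estimate for $\sigma$ now
follows from Lemmas \ref{volume} and \ref{siegel}; for bounded $d$, the
lower bound is trivial.

For large $d$, the subsets of $\H/G$ that Lemma \ref{walk} attaches to two
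points $x,x'\in T$ must meet. By Lemma \ref{torelli}, it follows that
$\dist(x,\gamma x')=O(\log d)$ for some $\gamma\in\Gamma$. For bounded
$d$, the number $N$ in Lemma \ref{volume} is bounded, and we use that $T$
is connected. \qed

\begin{theorem}
\label{enriques}
Let $(X,\Delta)$ be of Enriques type, and let $(Y,\Delta_Y)$ be its
terminal model. Then $\rho(Y)$, $b$, $\sigma$, and the diameter of
$T/\Gamma$ can be bounded by absolute constants.
\end{theorem}

{\bf Proof. }We follow Totaro's reduction to the index-one cover
\cite[sections 3 and 4]{Totaro}, keeping track of bounds. Contracting the
support of $\Delta_Y$ gives a klt surface $Z$ with $K_Z\equiv 0$ whose
terminal model is $(Y,\Delta_Y)$. So $\Aut(Z)=\Aut(Y,\Delta_Y)$. Let
$Z'\to Z$ be the index-one cover, with group $\langle\tau\rangle$ of order
$I$. The minimal resolution $M$ of $Z'$ is a K3 or abelian surface, and
$\langle\tau\rangle$ acts faithfully on $H^{2,0}(M)$. So $I\leq 66$. Also
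$I>1$, because $p_g(Y)=0$.

A nontrivial power of $\tau$ has isolated fixed points on $Z'$, and there
are at most 24 of them by the Lefschetz formula. The singularities of $Z'$
are Du Val, of total rank at most 19. So $Z$ has a bounded number of
singular points, each a quotient singularity by a group of bounded order.
Hence there are finitely many possibilities for the configuration of
exceptional curves of $Y\to Z$. All other curves on $Y$ have
$K_Y\cdot C\leq 0$, so $C^2\geq -2$. This bounds $\rho(Y)$ and $b$.

The lattice $S$ is unimodular, and $T$ is contained in the thick part for
the pair $(Y,\Delta_Y)$. By Lemma \ref{thick}, every $x\in T$ is within
$1/2$ of $h/\sqrt{h^2}$, for an ample class $h\in S$ with $h^2$ and
$\Delta_Y\cdot h=-K_Y\cdot h$ bounded. We claim that these classes $h$
fall into a bounded number of orbits under $\Aut(Z)$.

The nonzero coefficients of $\Delta_Y$ are at least $1/I$, so $h$ has
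bounded degree on each curve contracted by $Y\to Z$. Hence its pushforward
to $Z$ is an ample class of bounded square, and determines $h$ up to a
bounded number of choices. Multiply this pushforward by a fixed integer to
make it Cartier, and let $y$ be its pullback to $M$.

The class $y$ lies in the lattice $\Lambda$ of $\tau$-invariant classes in
$H^2(M,\Z)$ orthogonal to the exceptional curves of $M\to Z'$. These
classes are algebraic, since $I>1$. The discriminant group of
$H^2(M,\Z)^{\tau}$ is killed by $I$, and $\Lambda$ is the orthogonal
complement in this lattice of the orbit sums of the exceptional curves. So
$\Lambda$ has bounded discriminant. By reduction theory, there are
finitely many such lattices, and in each one the vectors of a given
positive square form finitely many orbits under $G(\Lambda)$.

If $g\in G(\Lambda)$ carries one of our classes $y$ to another, then Lemma
\ref{torelli} gives an automorphism $\varphi$ of $M$ inducing $g$ and
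commuting with $\tau$ on $H^2$. If $M$ is a K3 surface, then $\varphi$
commutes with $\tau$. If $M$ is abelian, then $\tau$ has a fixed point,
since $H^1(M,\Q)^{\tau}=0$. Take that point as the origin, and choose
$\varphi$ to fix it. Then $\varphi\tau\varphi^{-1}=\pm\tau$. The sign is a
character of $G(\Lambda)$, and we pass to its kernel. In either case
$\varphi$ descends to $Z$, which proves the claim.

Finally, the exceptional curves of $Y\to X$ are orthogonal to $x$. So they
lie in a set of bounded size determined by $h$, namely the curves of
bounded degree. An automorphism of $(Y,\Delta_Y)$ that preserves the set
of exceptional curves descends to $(X,\Delta)$. Therefore the classes $h$
fall into a bounded number of orbits under $\Aut(X,\Delta)$. So the
connected space $T/\Gamma$ is covered by a bounded number of balls of
radius 1, and we conclude by Lemma \ref{volume}. \qed

\section{Rational surfaces and the main theorem}
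\label{rational}

\begin{theorem}
\label{main}
There is an absolute constant $c$, and for each $\epsilon>0$ a constant
$c_\epsilon$, with the following property. Let $(X,\Delta)$ be a klt
Calabi-Yau pair of dimension 2 over $\C$ with Picard number $\rho\geq 3$.
Let $r$ be the Picard number of its minimal resolution.

(1) If the pair is of K3 type, then
$c_\epsilon^{-1}d^{(\rho-1)/2-\epsilon}\leq\sigma\leq
c_\epsilon\, d^{(\rho-1)/2+\epsilon}$.

(2) If it is of Enriques type, then $\sigma\leq c$.

(3) If it is of Halphen type, then
$c^{-r}m^{\rho-1-n}\leq\sigma\leq r^{cr}m^{\rho-1-n}$.

(4) If it is of Fano type, then $\sigma\leq r^{cr}$.
\end{theorem}

{\bf Proof. }Parts (1) and (2) follow from Theorems \ref{k3type} and
\ref{enriques}, since the number of primes dividing $2d$ is $o(\log d)$.
For the rest of the proof, $Y$ is the minimal resolution, which is
rational, and implied constants are absolute.

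Let $-K_Y=P+N$ be the Zariski decomposition. We have $N\leq\Delta_Y$, so
$P$ is effective and hence semi-ample. A negative curve is either a
$(-1)$-curve or has $K_Y\cdot C\geq 0$, and in the second case
$P\cdot C=0$. In particular, $P$ lies in $N^1(X)$.

We need two further facts. First, a nonzero nef class is orthogonal to at
most $2r$ negative curves. Indeed, by the Hodge index theorem these curves
give nonzero vectors with pairwise non-acute angles in a Euclidean space
of dimension less than $r$. Second, we use Shokurov's boundedness of
complements on surfaces \cite{Shokurov} (see also \cite{CHX}), in the
following weak form. There is an absolute constant $\ell$ such that
$|-\ell K_Y|$ is nonempty for every smooth rational surface $Y$ with a klt
Calabi-Yau boundary. Fix $B\in|-\ell K_Y|$. Then $B\geq\ell N$.

A {\it conic bundle }means a morphism to $\P^1$ with general fiber $\P^1$,
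and a {\it flag }means a maximal chain of faces of a cone.

\begin{lemma}
\label{flags}
Let $Y$ be a smooth rational surface of Picard number $r\geq 2$, with a
klt Calabi-Yau boundary and with $-K_Y$ big. Then $Y$ has at most
$r^{O(r)}$ conic bundles, and its nef cone has at most $r^{O(r)}$ flags.
\end{lemma}

{\bf Proof. }For a conic bundle with fiber class $f$, choose a blow-down
$Y\to\F_a$ over $\P^1$. Let $E_1,\ldots,E_{r-2}$ be the total transforms
of the exceptional curves. The classes $K_Y,f,E_1,\ldots,E_{r-2}$ form a
basis of $N^1(Y)$, and its Gram matrix does not depend on the conic
bundle. The lattice $S$ is generated by $f$, the $E_j$, and
$(-K_Y+\sum E_j-af)/2$.

Let $N_i$ be the components of $N$. Record the parity of $a$ and the
integers $N_i\cdot f$ and $N_i\cdot E_j$. Since $B\cdot f=2\ell$, at most
$2\ell$ of the curves $N_i$ are horizontal, and for those the recorded
integers lie in $[0,2\ell]$. Each $E_j$ has nonzero intersection with at
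most three vertical curves, and these intersection numbers are $\pm 1$. So
we have recorded a matrix of size at most $r\times r$ with $O(r)$ nonzero
entries, all bounded. There are $r^{O(r)}$ such records.

If two conic bundles have the same record, then the linear map that
matches their bases is an isometry of $S$ fixing $K_Y$ and every $N_i$. So
it fixes $P$. As $P^2>0$, the isometries fixing $P$ form a finite subgroup
of $GL(r,\Z)$, which has order at most $(2r)!$ by Minkowski's bound. This
proves the first statement.

The nef cone of $Y$ is rational polyhedral \cite[section 4]{Totaro}. A
2-dimensional face gives a birational contraction $Y\to W$ with
$\rho(W)=2$. It factors through the minimal resolution $W'$ of $W$, and
$W'$ has a conic bundle. The curves contracted by $Y\to W'$ are orthogonal
to the resulting fiber class on $Y$. The other curves contracted by
$Y\to W$ have $K_Y\cdot C\geq 0$, so they are orthogonal to $P$. Thus each
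conic bundle accounts for at most $2^{4r}$ faces of dimension 2. Such a
face has two rays and lies in at most $2r$ facets, so it belongs to at
most $2(2r)^r$ flags. \qed

The nef cone of $X$ is a face of that of $Y$. In case (4), its barycentric
subdivision is $\Gamma$-invariant, and $\Gamma$ acts freely on the maximal
cones. So Lemma \ref{flags} proves (4).

We turn to case (3). Here $P$ defines a genus one fibration $Y\to\P^1$,
which factors through $X$. Let $Y\to Y_0$ be the relatively minimal model.
By the canonical bundle formula, there is at most one multiple fiber, and
the class of a fiber is $me$, where $e$ is the pullback of $-K_{Y_0}$. The
class $e$ is primitive. (Thus $Y_0$ is a Halphen surface of index $m$; see
\cite{CD}.)

The pushforward of $\Delta_Y$ to $Y_0$ is a combination $\sum t_jF_j$ of
whole fibers, with $\sum t_j=1/m$. Each point blown up in $Y\to Y_0$ has
multiplicity at least 1 in the boundary at that stage. So it is a singular
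point of the support of a fiber. A non-multiple Kodaira fiber has
multiplicity at most 11 at each point. Hence, for $m\geq 12$, all the
blow-ups lie over the multiple fiber.

Let $q$ be the number of $\Gamma$-orbits of horizontal negative curves on
$X$. These curves correspond to the facets of the nef cone that do not
contain $e$, which we call {\it horizontal facets}. We claim that
\begin{equation}
\label{q}
q/\rho\leq\sigma\leq r^{O(r)}q.
\end{equation}
The first inequality holds because each facet of the nef cone contains a
facet of some $\gamma\tau_i$.

For the second, let $x$ be a nef class that is not a multiple of $e$. Let
$y=x-te$, with $t$ maximal such that $y$ is nef. Then $y$ lies in a
horizontal facet. For $y^2>0$, this follows from the local finiteness of
the walls. For $y^2=0$, apply the cone theorem \cite[Theorem 3.7]{KM} to
$X$ with boundary the image of $N$, so that the log canonical class is
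$-P$. Since $P\cdot y>0$, the resulting decomposition of $y$ involves an
extremal curve $C$ with $P\cdot C>0$. Then $y\cdot C=0$, and $C$ is
negative because $\rho\geq 3$.

So the cones spanned by $e$ and the horizontal facets cover the nef cone,
and they have disjoint interiors. The proper transform of a horizontal
negative curve is a $(-1)$-curve $E$ on $Y$. Its facet is a face of the
nef cone of the blow-down of $E$. That surface has big anticanonical
class, as $P\cdot E>0$. By Lemma \ref{flags}, the facet is rational
polyhedral with at most $r^{O(r)}$ flags. Subdividing the horizontal
facets barycentrically proves (\ref{q}).

Let $\widetilde\Lambda\subset S$ be the orthogonal complement of all
vertical curves, and let $\mu$ be the rank of
$\Lambda=\widetilde\Lambda/\Z e$. The lattice $\Lambda$ is the orthogonal
complement of a root sublattice of $E_8$, so it belongs to a finite list.
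Let $\nu=\sum(n_j-1)$, summed over the non-multiple fibers of $X$, where
$n_j$ is the number of components. Counting dimensions in $N^1(X)$ gives
$$\mu+\nu=\rho-1-n.$$
It remains to show that $\exp(-O(r))\,m^{\mu+\nu}\leq q\leq
r^{O(r)}m^{\mu+\nu}$.

The upper bound refines Totaro's argument with the Mordell-Weil group. Let
$E$ be a $(-1)$-curve as above, and put $k=E\cdot e$. The sum of $|C^2|$
over the negative vertical curves on $Y$ is $O(r)$, since each blow-up
increases it by at most 5. By Hadamard's inequality, the intersection
matrix of $N$ has determinant at most $\exp(O(r))$ in absolute value. This
determinant times $P$ is integral. Therefore
\begin{equation}
\label{lambda}
P=\lambda e\qquad\text{with}\qquad\lambda\geq\exp(-O(r)).
\end{equation}
Since $P\cdot E\leq -K_Y\cdot E=1$, we get $k\leq\exp(O(r))$.

Next, all but $O(1)$ components of the reducible fibers of $Y$ lie in $B$.
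Indeed, $Y_0$ has at most 12 fibers with singular support, with $O(1)$
components in all. The divisor $B/\ell$ is the crepant pullback of a
divisor $\sum t_j'F_j$ on $Y_0$. Suppose that some exceptional curve over
$F_j$ is not in $B$. Its coefficient in $\Delta_Y$ is nonnegative, so
$t_j'\leq t_j$. Thus $(Y_0,t_j'F_j)$ is klt with coefficients in
$\ell^{-1}\Z$. By Kodaira's classification, its singularities belong to a
finite list. So it has $O(1)$ exceptional divisors of discrepancy at most
0, and these include all the exceptional curves of $Y\to Y_0$ over $F_j$.

Define the {\it type }of $E$ to consist of $k$ and the numbers $E\cdot C$,
for the components $C$ of reducible fibers. Since $B$ is vertical and
$E\cdot B=\ell$, there are $r^{O(1)}$ possibilities for these numbers on
the components of $B$. The remaining $O(1)$ numbers are at most $mk$. So
there are at most $\exp(O(r))$ types if $m\leq 11$.

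Suppose that $m\geq 12$. On the multiple fiber we have $E\cdot C\leq k$.
The other reducible fibers consist of $O(1)$ curves, all with $C^2=-2$. If
such a curve is contracted by $Y\to X$, then $E\cdot C\leq 1$, because $E$
and $C$ span a negative definite lattice. On the $n_j$ remaining
components of a fiber, the numbers $E\cdot C$ are at most $mk$, and one of
them is determined by the rest. So for every $m$ there are at most
$\exp(O(r))\,m^{\nu}$ types.

A class $u\in\widetilde\Lambda$ has degree zero on the generic fiber.
Translation by $u$ is an automorphism $\varphi_u$ of $Y_0$ over $\P^1$.
Each blow-up in $Y\to Y_0$ is centered at one of $O(r)$ singular points of
the reduced fibers. So there is a subgroup
$\Lambda'\subset\widetilde\Lambda$ of index $r^{O(r)}$, containing $e$,
whose elements lift to $Y$ and preserve every vertical curve. They give
automorphisms of $(X,\Delta)$. For $u\in\Lambda'$, the class
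$\varphi_u(E)-E-mku$ is trivial on the generic fiber and orthogonal to all
vertical curves. So it is a multiple of $e$.

Two curves $E,E'$ of the same type differ by an element of
$\widetilde\Lambda$. If $E'-E\in mku+\Z e$ with $u\in\Lambda'$, then
$\varphi_u(E)-E'$ is a multiple of $e$. Both classes have square $-1$ and
positive intersection with $e$, so they are equal. Thus each type contains
at most $r^{O(r)}(mk)^{\mu}$ orbits. As $\mu\leq 8$, we get
$q\leq r^{O(r)}m^{\mu+\nu}$.

For the lower bound, we can assume that $m\geq 12$. The set $\Omega_e$ of
section \ref{hyperbolic} is the orthogonal product of an affine space over
$\Lambda_{\R}$ and one simplex for each reducible fiber of $X$. Let
$\Omega'$ be the product with the factor for the multiple fiber omitted.
It has dimension $\mu+\nu\leq 8$. Each of its simplices is defined by
$\bar y\cdot C\geq 0$ and $\bar y\cdot F_j=m$, so it is $m$ times a
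simplex from a finite list.

A subgroup of bounded index in $\Aut(X,\Delta)$ acts trivially on these
simplices. If $\mu>0$, then $Y_0$ has at least three fibers with singular
support. (The Euler numbers of the fibers add up to 12, and a fiber with
Euler number $\chi$ has at least $\chi-1$ components.) In that case a
subgroup of bounded index acts trivially on $\P^1$ and by translations on
the generic fiber. Every such translation is given by a class
$u\in e^{\perp}\cap S$, by Tsen's theorem. It moves the first factor of
$\Omega'$ by $m$ times the projection of $u$, which lies in $m\Lambda^*$.
In all cases, then, $\Omega'/\Gamma$ has volume $\gg m^{\mu+\nu}$.

The horizontal facets together map onto $\Omega_e$, hence onto $\Omega'$.
A horizontal negative curve $C$ on $X$ has $C^2\geq -1$ and
$C\cdot e\geq 1$. By (\ref{horo}), every $y$ in its facet satisfies
$|\bar y-\bar C|\leq 1$. So each facet covers a bounded volume of
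$\Omega'$, and $q\gg m^{\mu+\nu}$. This completes the proof of Theorem
\ref{main}. \qed

\section{Degrees of generators}

Put $\delta=d$ for pairs of K3 type, $\delta=m$ for pairs of Halphen type,
and $\delta=1$ otherwise.

\begin{theorem}
\label{degree}
For each $r$ there is a constant $A$ with the following property. Let
$(X,\Delta)$ be a klt Calabi-Yau pair of dimension 2 over $\C$ with
$\rho\geq 3$, whose minimal resolution has Picard number $r$. Let $H$ be
an ample Cartier class with trivial stabilizer in $\Gamma$. Then the
fundamental domain $D_H$ is spanned by Cartier classes $z$, and $\Gamma$
is generated by elements $\gamma$, such that
$$H\cdot z\leq(2\delta H^2)^A\qquad\text{and}\qquad
H\cdot\gamma H\leq(2\delta H^2)^A.$$
Moreover, $H$ can be chosen so that $D_H$ has at most $(2\delta)^A$
extremal rays.
\end{theorem}

{\bf Proof. }Implied constants may now depend on $r$. By Lemma
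\ref{dirichlet}, for the first statement it suffices to bound $b$,
$|\disc S|$, and the exponential of the diameter of $T/\Gamma$ by powers
of $2\delta H^2$. For pairs of K3 or Enriques type, this was done in
section \ref{k3}. In the other two cases we use the minimal resolution
$Y$, and $S$ is unimodular.

For Halphen type, we can take $b=O(1)$. By Lemma \ref{thick}(4) and
(\ref{lambda}), every $x\in T$ has $x\cdot e\asymp 1$. The simplices in
$\Omega_e$ have diameter $O(m)$. The group $\Lambda'$ acts on the first
factor of $\Omega_e$ by translations, with quotient of diameter $O(m)$. By
(\ref{horo}), any $x,x'\in T$ satisfy $x\cdot\gamma x'\ll m^2$ for some
$\gamma\in\Gamma$.

For Fano type, choose a blow-down $Y\to\F_a$, and let $s$ be the pullback
of the minimal section. Write $H=k(s+af)+\beta f-\sum m_jE_j$. Since $H$
is nef and big, we have $k\geq 1$, $\beta\geq 0$ and $0\leq m_j\leq k$. So
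$H^2\geq k^2(a-r)$, and hence $a\leq H^2+r$. Vertical curves have
$C^2\geq -r$. A horizontal curve with $C^2\leq -3$ lies in $B$, so it has
degree at most $2\ell$ over $\P^1$, and $C^2\geq -a-4\ell^2r$. Thus we can
take $b\ll H^2$. The intersection matrix of $N$ has determinant at most
$b^r$ in absolute value, so $P^2\geq b^{-r}$. By Lemma \ref{thick}(4),
$P\cdot x\leq 8b$ on $T$. So $T$ lies within distance $O(\log b)$ of
$P/\sqrt{P^2}$.

It remains to choose $H$. For the first three types, Lemma \ref{thick}(3)
gives an $H$ with $H^2\ll\delta$. Then the number of nef Cartier classes
of degree at most $(2\delta)^{O(1)}$ is at most $(2\delta)^{O(1)}$. For
Fano type, the nef cone has $O(1)$ facets and $\Gamma$ has order $O(1)$.
So $D_H$ has $O(1)$ extremal rays for every $H$. \qed

{\bf Example. }The degree bound in Theorem \ref{degree} fails for
$\rho=2$, because of Pell's equation. Take a K3 surface whose Picard
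lattice has the quadratic form $4(x^2-5^{2k+1}y^2)$, so that
$d=16\cdot 5^{2k+1}$. There are no $(-2)$-curves, so $Q$ is the whole line
$\H$. If $(9+4\sqrt5)^j=u+v\sqrt5$, then $v$ and $j$ have the same 5-adic
valuation. So every nontrivial translation of $\H$ preserving the lattice
has length $\gg 5^k$. There is an ample class $H$ with trivial stabilizer
and $H^2\ll d$. But every fundamental domain has length $\gg 5^k$, and so
one of its two rays has degree at least $\exp(c\sqrt d)$, for a constant
$c>0$.

\begin{corollary}
\label{cor}
Let $(X,\Delta)$ be a klt Calabi-Yau pair of dimension 2 over $\C$ with
$\rho\geq 3$. The number of birational contractions and fiber space
structures of $X$, up to $\Aut(X,\Delta)$, satisfies the upper bounds of
Theorem \ref{main}, after increasing the constants. As $(X,\Delta)$ ranges
over all pairs of Enriques type, the triples $(L,A^e(X),\Gamma)$ fall into
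finitely many isomorphism classes.
\end{corollary}

{\bf Proof. }A contraction is defined by a semi-ample class, which lies in
the relative interior of a face of some $\gamma\tau_i$. That face
determines which curves are contracted. So there are at most
$2^{\rho}\sigma$ orbits of contractions.

For Enriques type, $r$ is bounded, and we can choose $H$ in Theorem
\ref{degree} with $H^2$ bounded. Take a basis of $L$ of bounded norm at
$H/\sqrt{H^2}$. In this basis, the intersection form, the generators of
$D_H$, and the generators of $\Gamma$ have bounded integer entries. These
data determine the triple. \qed

\end{document}
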